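\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Isometric universal graphs from longest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of one graph in another is isometric if it preserves all
distances. Esperet, Gavoille and Groenland constructed a graph with
$3^{n+O(\log^2 n)}$ vertices in which every $n$-vertex graph embeds
isometrically. We give a short, self-contained proof of their theorem,
with the bound improved to $3^n-2^n$. The new ingredient is a counting
argument for depth-first searches that begin along a longest path.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

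\subsection{Universal graphs}

An \emph{isometric embedding} of a graph $G$ in a graph $H$ is a map
$\ell:V(G)\to V(H)$ such that $d_H(\ell(u),\ell(v))=d_G(u,v)$ for all
$u,v\in V(G)$. Here $d$ is the shortest-path distance, which is infinite
between different components. The image of such a map induces a copy of
$G$ that is an isometric subgraph of $H$. If every member of a class
embeds isometrically in $H$, then $H$ is \emph{isometric-universal} for
that class. We write $\mathcal{G}_n$ for the class of all graphs with $n$
vertices, connected or not.

When only induced copies are required, the smallest universal graph for
$\mathcal{G}_n$ has $(1+o(1))2^{(n-1)/2}$ vertices: the lower bound is
due to Moon~\cite{Moon} and the upper bound to Alon~\cite{Alon}. Winkler
asked whether the size remains exponential when distances have to be
preserved (see~\cite{EGG}).

\begin{question}\label{q:winkler}
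Does $\mathcal{G}_n$ have an isometric-universal graph with $2^{O(n)}$
vertices?
\end{question}

Esperet, Gavoille and Groenland~\cite{EGG} answered
Question~\ref{q:winkler} by showing that $3^{n+O(\log^2 n)}$ vertices
suffice. We know of no later improvement and of no other proof
(see~\cite{BDG} for subsequent work on trees). This note gives a simpler
proof, which also removes the error term.

\begin{theorem}\label{thm:main}
For every $n\ge 0$, some graph with at most $3^n-2^n$ vertices is
isometric-universal for $\mathcal{G}_n$.
\end{theorem}

\subsection{Labelling schemes}

A common way to build a universal graph is to label the vertices of each
graph in the class, and to take the possible labels as vertices. Labels
from which distances can be recovered were studied by Gavoille, Peleg,
P\'erennes and Raz~\cite{GPPR}. For an isometric embedding one must also
make sure that the labels of other graphs create no shortcuts.

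In~\cite{EGG} this is achieved by a variant of Fr\'echet's classical
embedding of a metric space in $\ell_\infty$. The label of a vertex
encodes two vectors: the list of its ancestors in a depth-first search
tree, and the list of its distances to them. Consecutive distances differ
by $-1$, $0$ or $1$, as in the scheme of Alstrup, Gavoille, Halvorsen and
Petersen~\cite{AGHP}, and this accounts for the factor $3^n$. The list of
ancestors is then compressed to $O(\log^2 n)$ bits, using a lemma
of~\cite{AGHP} that rests on the heavy-path decomposition of Sleator and
Tarjan~\cite{ST}.

Our observation is that this compression is unnecessary, because the two
costs can be traded against each other. Suppose that the search begins
along a longest path, which has $h$ vertices. The distances then cost a
factor of at most $3^h$, while each of the $n-h$ vertices off the path
costs a factor of only $2$: it is an ancestor or it is not. The product
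$3^h2^{n-h}$ is never more than $3^n$.

We retain two ideas from~\cite{EGG}: recording distances to depth-first
ancestors, and excluding shortcuts by looking at the shortest label on a
path. Preferring long paths to heavy ones is familiar from data
structures for trees~\cite{BF}. No result from these papers is assumed.

\medskip

In Section~\ref{sec:words} we define the labels. Each is a single word,
arranged so that shortcuts are excluded by following one coordinate and
disconnected graphs need no separate treatment. In
Section~\ref{sec:proof} we count the labels and obtain
Theorem~\ref{thm:main}. Section~\ref{sec:ccl} contains closing remarks.

\section{Distance words}\label{sec:words}

A \emph{word} is a non-empty finite sequence of elements of
$\{0,1,2,\dots\}\cup\{\infty\}$ whose last entry is $0$. For a set $X$ of
words, let $H(X)$ be the graph on $X$ in which two distinct words are
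adjacent if, at every position present in both, their entries are either
both infinite, or both finite and differ by at most $1$.

Recall how a \emph{depth-first search} builds a rooted spanning forest of
a graph $G\in\mathcal{G}_n$. If the current vertex has an unvisited
neighbour, the search moves to any such neighbour, which becomes its
child. Otherwise the search retreats to the parent or, if it is at a
root, restarts at any unvisited vertex. We name the vertices $1,\dots,n$
in the order of their first visits, and we count each vertex among its
own ancestors. Two properties will be used.
\begin{enumerate}
\item[(a)] The ancestors of $v$, in increasing order, form the path of
the forest from a root to $v$. This holds because a parent is visited
before its children.
\item[(b)] If $uv\in E(G)$ and $u<v$, then $u$ is an ancestor of $v$.
This holds because the search cannot retreat from $u$, or restart, while
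its neighbour $v$ is unvisited.
\end{enumerate}
The \emph{label} of a vertex $v$ is the word $\ell(v)$ of length $v$
whose $i$-th entry is
\[
\ell(v)_i=
\begin{cases}
d_G(v,i) & \text{if $i$ is an ancestor of $v$,}\\
\infty & \text{otherwise.}
\end{cases}
\]
For example, take the path $1,2,3,4,5$, add an edge between $2$ and $4$,
and attach a leaf $6$ to $3$. Then $\ell(5)=(3,2,2,1,0)$ and
$\ell(6)=(3,2,1,\infty,\infty,0)$.

\begin{lemma}\label{lem:embed}
If a set $X$ of words contains the labels given by some depth-first
search of $G$, then $\ell$ is an isometric embedding of $G$ in $H=H(X)$.
\end{lemma}

\begin{proof}
Let $uv\in E(G)$ with $u<v$. By (a) and (b), a vertex $i\le u$ is an
ancestor of both $u$ and $v$, or of neither. Since the distances from $u$
and $v$ to a common ancestor differ by at most $1$, the words $\ell(u)$
and $\ell(v)$ are adjacent. Hence $d_H(\ell(u),\ell(v))\le d_G(u,v)$ for
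all $u,v\in V(G)$.

Conversely, let $u,v\in V(G)$ and let
$\ell(u)=x^0,x^1,\dots,x^t=\ell(v)$ be a path in $H$. Let $x^j$ be a
shortest word on this path, and let $w$ be its length. Every word on the
path has a $w$-th entry. This entry is $0$ in $x^j$, so it stays finite
along the path and changes by at most $1$ at each step. Thus
$\ell(u)_w\le j$ and $\ell(v)_w\le t-j$. The finite entries of $\ell(u)$
and $\ell(v)$ are distances in $G$, so
\[
d_G(u,v)\le d_G(u,w)+d_G(v,w)=\ell(u)_w+\ell(v)_w\le t.
\]
Hence $d_G(u,v)\le d_H(\ell(u),\ell(v))$. In particular, no such path
exists if $d_G(u,v)=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $n=0$ take the graph with no vertices, and assume from now on that
$n\ge 1$. In each $G\in\mathcal{G}_n$, run a depth-first search that
begins by following a longest path of $G$ from one end to the other. Let
$X$ be the set of all the resulting labels. By Lemma~\ref{lem:embed}, the
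graph $H(X)$ is isometric-universal for $\mathcal{G}_n$, so it suffices
to bound $|X|$.

Fix $h\in\{1,\dots,n\}$, and consider a graph $G\in\mathcal{G}_n$ whose
longest paths have $h$ vertices. Let $a_1<\dots<a_k=v$ be the ancestors
of a vertex $v$. They form a path in $G$, so $k\le h$. Define
\[
S=\{a_1,\dots,a_k\}\cap\{h+1,\dots,n\}
\quad\text{and}\quad
y=\bigl(d_G(v,a_1),\dots,d_G(v,a_k),0,\dots,0\bigr),
\]
where $y$ is padded with zeros to length $h$.

The pair $(S,y)$ determines $\ell(v)$, without knowledge of $G$. Indeed,
$k$ is the position of the first zero of $y$. Since $1,\dots,h$ is a path
of the forest starting at a root, the ancestors of $v$ on it form an
initial segment. The set of ancestors is therefore
$\{1,\dots,k-|S|\}\cup S$. Its largest element is the length of
$\ell(v)$, its elements are the positions of the finite entries, and
these entries are $y_1,\dots,y_k$ in order.

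There are at most $2^{n-h}$ possibilities for $S$. The sequence $y$ ends
in $0$, and its consecutive entries differ by at most $1$ because
consecutive ancestors are adjacent in $G$. So there are at most $3^{h-1}$
possibilities for $y$. Summing over $h$ gives
\[
|X|\le\sum_{h=1}^{n}2^{n-h}\,3^{h-1}=3^n-2^n,
\]
which completes the proof. \qed

\section{Conclusion}\label{sec:ccl}

Although longest paths are hard to compute, an embedding with the same
bound can be found in polynomial time. Take any depth-first search forest,
and traverse it again starting along a deepest branch, with $h$ vertices.
The count in Section~\ref{sec:proof} applies unchanged, since it uses only
that $1,\dots,h$ is a path of the forest starting at a root and that no
vertex has more than $h$ ancestors.

The main problem left open in~\cite{EGG} remains: what is the smallest $c$
such that $\mathcal{G}_n$ has an isometric-universal graph with
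$c^{n+o(n)}$ vertices? Theorem~\ref{thm:main} does not change the known
range $\sqrt2\le c\le 3$. Our sum is dominated by the terms with $h$ close
to $n$, so to lower the base it would be enough to find a better
construction for graphs containing a path through almost all their
vertices.

\end{document}
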